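\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\begin{center}{\Large\bf
Positivity of the structure constants of interpolation\\[2mm]
Macdonald polynomials with a hook factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{quote}
Chen and Sahi have conjectured that the structure constants of the
interpolation Macdonald and Jack polynomials are non-negative. We prove this in
type $A$ when one factor is indexed by a hook, with no restriction on the shapes
or sizes of the other two partitions. A generating function in two variables
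for the hook polynomials is constructed, and its action by multiplication is
written as a positive sum of products of real-rooted polynomials. It follows
that each of these structure constants is either identically zero, or strictly
positive for all $q,t\in(0,1)$, all $q,t>1$ and all positive values of the Jack
parameter.
\end{quote}

\section{Introduction}

This paper is concerned with the signs of the coefficients in a product of two
interpolation Macdonald polynomials $P^*_\mu$, as introduced by Knop, Sahi and
Okounkov \cite{Kn,Sa,Ok}. These coefficients contain, in top degree, the
Littlewood--Richardson coefficients of the Macdonald and Jack polynomials, and
in lowest degree the generalized binomial coefficients. Our object is to prove
their positivity in all degrees when one of the factors is indexed by a hook.

We first fix a normalization which covers the Macdonald and Jack cases together,
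and record what is known. Put
$$
q=1+\al\ga,\qquad t=1+\ga,\qquad z_{ij}=\frac{q^jt^{-i}-1}{\ga}.
$$
All identities are over the field $\mathbb Q(\al,\ga)$. All inequalities refer
to the region
$$
\Omega=\{(\al,\ga):\ \al>0,\ q>0,\ t>0\},
$$
which consists of the ranges $q,t\in(0,1)$ and $q,t>1$, together with the Jack
line $\ga=0$, on which $z_{ij}=\al j-i$.

Let $\Lambda^*$ be the algebra of functions on partitions generated by
$$
p_d^*(\la)=\sum_{i\ge1}\big(z_{i,\la_i}^d-z_{i,0}^d\big),\qquad d\ge1 .
$$
Give $p^*_d$ degree $d$ and leading term the power sum $p_d$, so that the
leading term of an element of $\Lambda^*$ is a symmetric function. By
\cite{Kn,Sa,Ok}, $\Lambda^*$ has a basis $P^*_\mu$ such that the leading term of
$P_\mu^*$ is the Macdonald polynomial $P_\mu(q,t)$, and
\begin{equation}\label{van}
P^*_\mu(\la)=0\quad\mbox{unless }\mu\subseteq\la,\qquad P^*_\mu(\mu)\ne0 .
\end{equation}
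Our $P^*_\mu(\la)$ is Okounkov's $P^*_\mu(q^\la;q,t)$ divided by
$(t\ga)^{|\mu|}$. Up to a monomial in $q,t$, the value $P^*_\mu(\mu)$ is
$\prod_{s\in\mu}(q^{a(s)+1}t^{l(s)}-1)/\ga$, with $a(s)$ and $l(s)$ the arm and
leg lengths, and so it is positive on $\Omega$. At $\ga=0$ one obtains
$\al^{|\mu|}$ times the shifted Jack polynomial of \cite{OO}. The structure
constants are defined by
\begin{equation}\label{cdef}
P^*_\mu\,P^*_\nu=\sum_\la c^\la_{\mu\nu}\,P^*_\la .
\end{equation}

For the shifted Schur functions, the positive rules of \cite{KT,Mo} give the
following result.

\begin{thm}\label{schur}
At $\al=1$, $\ga=0$ we have $c^\la_{\mu\nu}\ge0$ for all $\la,\mu,\nu$.
\end{thm}

Chen and Sahi \cite{CS} conjectured that the same is true for $q,t\in(0,1)$ and
on the Jack line. (They divide $P^*_\mu$ by $P^*_\mu(\mu)$, which does not affect
signs, and they also treat type $BC$.) They established the cases
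$|\la/\mu|\le1$. Multiplication by a single row or column is governed by Pieri
formulas, for which see \cite{Ra}. In the Jack case Alexandersson and F\'eray
\cite{AF} had made the stronger conjecture that, after multiplication by hook
products, $c^\la_{\mu\nu}$ is a Laurent polynomial in $\al$ with non-negative
coefficients. Congruences between these Laurent polynomials are studied in
\cite{Mi}. For $|\la|=|\mu|+|\nu|$ their conjecture is that of Stanley
\cite{St}. In this degree, a product formula for the triples with classical
multiplicity one has recently been announced by Safonkin \cite{Saf}, who also
reports an independent formal proof of the factorization by Mickler.

Here we extend Theorem \ref{schur} to the whole of $\Omega$ for every hook
$\nu=(k,1^m)$ and all $\la,\mu$ (Theorem \ref{main}). Neither $|\la/\mu|$ nor
the classical multiplicity is bounded in this family. We do not prove the
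conjecture of \cite{CS} for general $\nu$, nor the coefficientwise statement of
\cite{AF}. After deriving the Pieri formulas in terms of boundary paths, we
compute the ratios of the weights which arise when a vertical strip is followed
by a horizontal strip. These ratios make the terms in the action of a generating
function for hooks combine in pairs. An interlacing argument then shows that
each of the resulting terms is positive in the appropriate Newton basis.

\section{Preliminaries}

Fix $N,M\ge1$. From now on all partitions lie in the rectangle with $N$ rows and
$M$ columns, and all functions are restricted to such partitions. By (\ref{van})
the corresponding $P^*_\mu$ form a triangular basis of these functions, and the
remaining $P^*_\mu$ restrict to zero. Any given $c^\la_{\mu\nu}$ can therefore
be computed in a sufficiently large rectangle.

Give the lattice point $(i,j)$, which is the south-east corner of the box
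$(i,j)$, the coordinate $z_{ij}$. The boundary of a partition is a path from
$z_-:=z_{N0}$ to $z_+:=z_{0M}$, with one east step for each column and one north
step for each row. We name a step by the coordinate of its initial point,
writing $e$ for east steps and $n$ for north steps. They end at $\sigma e$ and
$\tau n$ respectively, where
$$
\sigma z=qz+\al,\qquad \tau z=tz+1 .
$$
The maps $\sigma$ and $\tau$ commute, and they multiply $\chi(z):=1+\ga z$ by
$q$ and by $t$. On $\Omega$ we have $\chi(z_{ij})>0$, and $z_{ij}$ is strictly
increasing in $j$ and strictly decreasing in $i$. In particular the coordinates
strictly increase along every path.

The boxes of $\la$ correspond to the pairs $(e,n)$ in its path with $e$ before
$n$. For such a box $s$ we have $\chi(n)/\chi(e)=q^{a(s)+1}t^{l(s)}$, so that
\begin{equation}\label{b}
b_\la(s):=\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}
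=\frac{\tau n-\sigma e}{q(n-e)}=:b(e,n).
\end{equation}
Put $b_\la(s)=1$ for $s\notin\la$. Let $e_d$ be the elementary symmetric
functions, and define $g_d$ by
$\sum_d g_du^d=\exp\sum_d\frac{1-t^d}{1-q^d}\,p_du^d/d$. The Pieri formulas
\cite[VI (6.24)]{Mac} read
$$
P_\mu e_d=\sum_\ka\psi'_{\ka/\mu}P_\ka,\qquad
P_\ka g_d=\sum_\la\varphi_{\la/\ka}P_\la ,
$$
where $\ka/\mu$ runs over vertical and $\la/\ka$ over horizontal strips of size
$d$, and
\begin{equation}\label{pieri}
\psi'_{\ka/\mu}=\prod_{s=(i,j):\ \ka_i=\mu_i}\frac{b_\ka(s)}{b_\mu(s)},\qquad
\varphi_{\la/\ka}=\prod_{s=(i,j):\ \la'_j\ne\ka'_j}\frac{b_\la(s)}{b_\ka(s)} .
\end{equation}
Both coefficients are positive on $\Omega$.

Define four functions of a partition by the following products over the steps
of its path:
$$
G(x)=\prod_e(x-e),\quad G^+(x)=\prod_e(x-\sigma e),\quad
E(y)=\prod_n(n-y),\quad E^+(y)=\prod_n(\tau n-y).
$$
The next lemma is the type $A$ form of Pieri identities in \cite{Ra}. We include
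a short proof.

\begin{lemma}\label{ipieri}
We have
\begin{align}
E(y)\,P^*_\mu&=\sum_\ka\psi'_{\ka/\mu}\prod_n(n-y)\;P^*_\ka,\label{Ep}\\
G(x)\,P^*_\ka&=\sum_\la\varphi_{\la/\ka}\prod_e(x-e)\;P^*_\la.\label{Gp}
\end{align}
Here $\ka/\mu$ runs over all vertical strips and $\la/\ka$ over all horizontal
strips. In (\ref{Ep}) $n$ runs over the north steps of the rows with
$\ka_i=\mu_i$, and in (\ref{Gp}) $e$ runs over the east steps of the columns with
$\la'_j=\ka'_j$. The same formulas hold for $E^+$ and $G^+$, with the products
replaced by $t^{|\ka/\mu|}\prod(\tau n-y)$ and $q^{|\la/\ka|}\prod(x-\sigma e)$.
\end{lemma}
{\it Proof.}\quad Let $C(y)$ be the coefficient of $P^*_\ka$ in $E(y)P^*_\mu$.
By (\ref{van}) it is a linear combination of the values of $E(y)$ at partitions
lying between $\mu$ and $\ka$. We may thus assume $\mu\subseteq\ka$, and then
$C(y)$ is divisible by $\prod_{i:\,\ka_i=\mu_i}(z_{i,\mu_i}-y)$. With
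$d=|\ka/\mu|$, this product has degree at least $N-d$, with equality exactly for
vertical strips. On the other hand, for each $j$ the coefficient of $(-y)^{N-j}$
in $E(y)$ is given by an element of $\Lambda^*$ with leading term $e_j$. Hence
$\deg C\le N-d$, and the coefficient of $(-y)^{N-d}$ in $C$ is that of $P_\ka$
in $P_\mu e_d$. This proves (\ref{Ep}).

Telescoping along the path gives
$$
\sum_e\big((\sigma e)^j-e^j\big)+\sum_n\big((\tau n)^j-n^j\big)=z_+^j-z_-^j .
$$
By induction on $j$, the sum $\sum_ee^j$ is given by an element of $\Lambda^*$
with leading term $-\frac{1-t^j}{1-q^j}p_j$. So the coefficient of $x^{M-j}$ in
$G(x)$ has leading term $g_j$, and the preceding argument, applied to columns,
gives (\ref{Gp}). The last assertion follows from $E^+(\tau y)=t^NE(y)$ and
$G^+(\sigma x)=q^MG(x)$. \hfill$\Box$

\section{Ribbons}

Applying (\ref{Ep}) and then (\ref{Gp}) leads to a sum over the partitions $\ka$
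for which $\ka/\mu$ is a vertical strip and $\la/\ka$ is a horizontal strip. We
fix $\mu\subseteq\la$ and describe these $\ka$.

A box of $\la/\mu$ whose lower neighbour is in $\la/\mu$ must belong to $\ka$.
One whose left neighbour is in $\la/\mu$ must not. So there is no $\ka$ if
$\la/\mu$ contains a $2\times2$ square. Otherwise the edge-connected components
of $\la/\mu$ are ribbons, which we number $1,\dots,r$ from south-west to
north-east. Every box is then decided except the first (south-western) box of
each ribbon, and these may be assigned arbitrarily. For
$I\subseteq\{1,\dots,r\}$ let $\ka_I$ be the partition containing the first box
of ribbon $i$ exactly when $i\in I$, and put
$$
w_I=\psi'_{\ka_I/\mu}\,\varphi_{\la/\ka_I}.
$$

Let $v_i$ and $u_i$ be the points at which the paths of $\mu$ and $\la$ separate
and rejoin around ribbon $i$. Between these points the three paths read
\begin{equation}\label{words}
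\mu:\ {\sf N}\,\omega_i\,{\sf E},\qquad
\la:\ {\sf E}\,\omega_i\,{\sf N},\qquad
\ka_I:\ \begin{cases}{\sf EN}\,\omega_i&i\in I\\
{\sf NE}\,\omega_i&i\notin I\end{cases}
\end{equation}
for some word $\omega_i$ in ${\sf E}$ (east) and ${\sf N}$ (north). Outside the
ribbons the three paths agree. The copy of $\omega_i$ in $\ka_I$ is the image
under $\sigma$ of the copy in $\mu$, and the image under $\tau$ of the copy in
$\la$.

Call a row {\it free} if it does not meet $\ka_I/\mu$, and a column free if it
does not meet $\la/\ka_I$. We use the same word for the corresponding steps of
$\ka_I$. The free steps are those outside the ribbons, together with the first
step of each word for $\ka_I$ in (\ref{words}). The latter step ends at
$$
\bar v_i=\sigma v_i\quad(i\in I),\qquad\qquad \bar v_i=\tau v_i\quad(i\notin I).
$$
Set
$$
R_I(z)=\prod_{i=1}^r\frac{z-u_i}{z-\bar v_i}.
$$

\begin{lemma}\label{ratio}
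For each $p\in\{1,\dots,r\}$, the quantity
$$
\frac{w_I}{\chi(\bar v_p)}\,\Res_{z=\bar v_p}R_I(z)
$$
is unchanged when $p$ is added to or removed from $I$.
\end{lemma}
{\it Proof.}\quad Let $p\in I$, $J=I\setminus\{p\}$ and $v=v_p$. The partitions
$\ka_I$ and $\ka_J$ differ by one box. Its row is free for $J$ only, and its
column is free for $I$ only. In (\ref{pieri}) only the factors from this row and
this column change, and they give
$$
\frac{w_I}{w_J}=
\frac{\prod_{e\ {\rm of}\ \mu}b(e,v)}
{\prod_{e\ {\rm free}}b(e,v)\prod_{e\ {\rm not\ free}}b(e,\sigma v)}\cdot
\frac{\prod_{n\ {\rm free}}b(v,n)\prod_{n\ {\rm not\ free}}b(\tau v,n)}
{\prod_{n\ {\rm of}\ \la}b(v,n)} .
$$
In the first fraction $e$ runs over the east steps before $v$, of $\mu$ in the
numerator and of $\ka_I$ in the denominator. In the second, $n$ runs over the
north steps of $\ka_I$ after $\sigma\tau v$ in the numerator, and over those of
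$\la$ after $v$ in the denominator.

By (\ref{b}) we have $b(e,n)=b(\sigma e,\sigma n)=b(\tau e,\tau n)$, and
$$
b(z,\sigma v)=\frac{z-\tau v}{z-\sigma v}=:\beta(z),\qquad
b(\tau v,z)=\frac{t}{q\,\beta(z)} .
$$
The steps outside the ribbons cancel, and by the invariance of $b$ so do the
steps of each $\omega_i$. From (\ref{words}), what remains of ribbon $i$ is
$$
\frac{b(u_i,\sigma v)}{b(\bar v_i,\sigma v)}\quad(i<p),\qquad
\frac1{b(\tau v,u_p)}\quad(i=p),\qquad
\frac{b(\tau v,\bar v_i)}{b(\tau v,u_i)}\quad(i>p).
$$
Therefore
$$
\frac{w_I}{w_J}=\frac qt\,\frac{\prod_i\beta(u_i)}{\prod_{i\ne p}\beta(\bar v_i)}
=\frac{\chi(\sigma v)}{\chi(\tau v)}\,
\frac{\Res_{z=\tau v}R_J(z)}{\Res_{z=\sigma v}R_I(z)},
$$
which is the assertion. \hfill$\Box$
\vspace{2mm}

With the products taken over the free steps of $\ka_I$, define
\begin{align*}
G_I(x)&=\prod_e(x-e),& G_I^+(x)&=q^{|\la/\ka_I|}\prod_e(x-\sigma e),\\
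E_I(y)&=\prod_n(n-y),& E_I^+(y)&=t^{|\ka_I/\mu|}\prod_n(\tau n-y),
\end{align*}
and
\begin{equation}\label{AB}
A_I(z)=(z-z_+)\frac{G_I(z)}{G^+_I(z)},\qquad
B_I(z)=(z-z_-)\frac{E^+_I(z)}{E_I(z)} .
\end{equation}

\begin{lemma}\label{ABlem}
Let $z_*=-1/\ga$ be the zero of $\chi$. Then
\begin{itemize}
\item[(a)] $A_I(z_*)=B_I(z_*)=z_*$;
\item[(b)] $A_I(z)/B_I(z)=q^{-|\la/\ka_I|}\,t^{-|\ka_I/\mu|}\,R_I(z)$;
\item[(c)] the finite poles $\zeta$ of $A_I$ are simple and of two kinds. Those
of the first kind are the points $\sigma v_p$ with $p\in I$, where $B_I$ is
finite and non-zero. Those of the second kind are the points at which a free
east step is followed by a free north step, where $B_I$ has a pole.
\end{itemize}
\end{lemma}
{\it Proof.}\quad For (a), note that $\sigma$ and $\tau$ fix $z_*$. Hence
$G_I^+(z_*)=q^MG_I(z_*)$ and $E^+_I(z_*)=t^NE_I(z_*)$, while $z_*-z_+=q^Mz_*$
and $z_*-z_-=t^{-N}z_*$.

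The free steps make up the whole path of $\ka_I$ except for the portions from
$\bar v_i$ to $u_i$, so (b) follows by telescoping.

The poles of $A_I$ are the endpoints of free east steps, other than $z_+$, at
which no free east step begins. The step from $v_p$, $p\in I$, is followed by a
step which is not free, and so gives a pole of the first kind. A step outside
the ribbons is followed by a free step unless it ends at $z_+$. This gives (c).
\hfill$\Box$

\section{A generating function for hooks}

For any partition we have
$$
(z-z_+)\,G(z)E(z)=(z-z_-)\,G^+(z)E^+(z),
$$
since each side is $(-1)^N$ times the product of $z-z_{ij}$ over the vertices of
the path. This is the Wronski relation of Noumi and Sano \cite{NS}, read on
eigenvalues. It says that the two functions
$$
A(z)=(z-z_+)\frac{G(z)}{G^+(z)},\qquad B(z)=(z-z_-)\frac{E^+(z)}{E(z)}
$$
are equal. Their zeros and poles are the interlacing corners of the diagram, as
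in the work of Kerov \cite{Ke2}. We introduce
\begin{equation}\label{W}
W(x,y)=\frac{G^+(x)E(y)}{x-y}
\left(\frac{x-A(x)}{\chi(x)}-\frac{y-B(y)}{\chi(y)}\right).
\end{equation}
For a pole $\zeta$ of $A_I$ put
\begin{equation}\label{F}
\rho_{I,\zeta}=-\frac1{\chi(\zeta)}\Res_{z=\zeta}A_I(z),\qquad
F_{I,\zeta}(y)=\frac{E_I(y)}{\zeta-y}\left(1-\frac{B_I(y)}{B_I(\zeta)}\right),
\end{equation}
where $1/B_I(\zeta)=0$ for a pole of the second kind. For both kinds,
$F_{I,\zeta}$ is a polynomial of degree less than $N$.

\begin{prop}\label{action}
The coefficient of $P^*_\la$ in $W(x,y)P^*_\mu$ is zero unless
$\mu\subseteq\la$ and $\la/\mu$ contains no $2\times2$ square. In that case it
equals
\begin{equation}\label{sum}
\sum_I\sum_\zeta w_I\,\rho_{I,\zeta}\;\frac{G^+_I(x)}{x-\zeta}\;F_{I,\zeta}(y),
\end{equation}
where $\zeta$ runs over the finite poles of $A_I$.
\end{prop}
{\it Proof.}\quad The function $W$ is a linear combination of $G^+(x)E(y)$,
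$G(x)E(y)$ and $G^+(x)E^+(y)$, with coefficients that do not depend on the
partition. Lemma \ref{ipieri} therefore gives the first assertion, and shows
that the required coefficient is
\begin{equation}\label{raw}
\sum_Iw_I\,\frac{G_I^+(x)E_I(y)}{x-y}
\left(\frac{x-A_I(x)}{\chi(x)}-\frac{y-B_I(y)}{\chi(y)}\right).
\end{equation}
Put
$$
\Phi_I(z)=\frac{z-A_I(z)}{\chi(z)},\qquad
T_I(z)=\frac{1-A_I(z)/B_I(z)}{\chi(z)} .
$$
The bracket in (\ref{raw}) equals $\Phi_I(x)-\Phi_I(y)+B_I(y)T_I(y)$. By Lemma
\ref{ABlem}(a), both $\Phi_I$ and $T_I$ are regular at $z_*$. At infinity the
first is bounded and the second vanishes. Hence
\begin{equation}\label{pf}
\frac{\Phi_I(x)-\Phi_I(y)}{x-y}=\sum_\zeta\frac{\rho_{I,\zeta}}{(x-\zeta)(\zeta-y)},
\qquad T_I(y)=\sum_{p=1}^r\frac{\theta_{I,p}}{y-\bar v_p},
\end{equation}
where, by Lemma \ref{ABlem}(b),
$$
\theta_{I,p}=-\frac{q^{-|\la/\ka_I|}\,t^{-|\ka_I/\mu|}}{\chi(\bar v_p)}
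\Res_{z=\bar v_p}R_I(z).
$$
Thus the terms $B_IT_I$ contribute to (\ref{raw}) the sum
\begin{equation}\label{second}
\frac{y-z_-}{x-y}\sum_I\sum_{p=1}^r\frac{X_{I,p}}{y-\bar v_p},\qquad
X_{I,p}:=w_I\,\theta_{I,p}\,G^+_I(x)E^+_I(y).
\end{equation}

Take $p\in I$, and write $J=I\setminus\{p\}$ and $\zeta=\sigma v_p$. The powers
of $q$ and $t$ in $\theta_{I,p}$ cancel those in $G_I^+E_I^+$. In passing from
$I$ to $J$, the free east step at $v_p$ is replaced by a free north step. So
Lemma \ref{ratio} gives $X_{J,p}=X_{I,p}\,(\tau v_p-y)/(x-\zeta)$, and
$$
\frac{X_{I,p}}{y-\zeta}+\frac{X_{J,p}}{y-\tau v_p}
=X_{I,p}\left(\frac1{y-\zeta}-\frac1{x-\zeta}\right)
=-\frac{(x-y)\,X_{I,p}}{(x-\zeta)(\zeta-y)} .
$$
Moreover $\theta_{I,p}=\rho_{I,\zeta}/B_I(\zeta)$ and
$(y-z_-)E^+_I(y)=E_I(y)B_I(y)$. After pairing all its terms in this way,
(\ref{second}) becomes
$$
-\sum_I\ \sum_{\zeta\ {\rm of\ the\ first\ kind}}w_I\,\rho_{I,\zeta}\,
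\frac{G^+_I(x)E_I(y)}{(x-\zeta)(\zeta-y)}\,\frac{B_I(y)}{B_I(\zeta)} .
$$
Adding the contribution of the first formula in (\ref{pf}), we obtain
(\ref{sum}). \hfill$\Box$
\vspace{2mm}

The case $\mu=\emptyset$ identifies $W$. For $1\le k\le M$ and $0\le m\le N-1$
put
$$
\pi_{km}(x,y)=\prod_{j=k+1}^M(x-z_{0j})\prod_{i=m+2}^N(z_{i0}-y),\qquad
h_{km}=\frac{q^{k-1}t^{m+1}-1}{\ga}\;\varphi_{(k,1^m)/(1^{m+1})}.
$$
The $\pi_{km}$ form a basis of the polynomials of degree less than $M$ in $x$
and less than $N$ in $y$, and $h_{km}>0$ on $\Omega$.

\begin{cor}\label{hooks}
We have
$$
W(x,y)=\sum_{k,m}h_{km}\,\pi_{km}(x,y)\,P^*_{(k,1^m)} .
$$
\end{cor}
{\it Proof.}\quad Apply Proposition \ref{action} to $P^*_\emptyset=1$. Only
hooks and the empty partition can occur. If $I=\emptyset$, the free east steps
form a (possibly empty) run ending at $z_+$, so $A_I$ has no poles. There remains
$\la=(k,1^m)$ and $I=\{1\}$, for which $\ka_I=(1^{m+1})$ and
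$w_I=\varphi_{\la/\ka_I}$. With $v=z_{m+1,0}$, $u=z_{0k}$ and $\zeta=\sigma v$ we
find
$$
A_I(z)=q^{1-k}\,\frac{(z-v)(z-u)}{z-\zeta},\qquad B_I(z)=t^{m+1}(z-v).
$$
Thus $\rho_{I,\zeta}=q^{1-k}(\zeta-v)(u-\zeta)/\chi(\zeta)$ and
$F_{I,\zeta}(y)=E_I(y)/(\zeta-v)$. The result follows, since
$G_I^+(x)E_I(y)/(x-\zeta)=q^{k-1}\pi_{km}(x,y)$ and
$(u-\zeta)/\chi(\zeta)=(q^{k-1}t^{m+1}-1)/\ga$. \hfill$\Box$
\vspace{2mm}

\noindent
{\it Remark.}\quad Corollary \ref{hooks} expresses the hook polynomials
bilinearly in the row and column polynomials. For the homogeneous Macdonald
polynomials, explicit formulas for hooks go back to Kerov \cite{Ke1}.

\section{Positivity}

Combining Proposition \ref{action} with Corollary \ref{hooks} gives
\begin{equation}\label{rule}
\sum_{k,m}h_{km}\;c^\la_{\mu,(k,1^m)}\;\pi_{km}(x,y)
=\sum_I\sum_\zeta w_I\,\rho_{I,\zeta}\;\frac{G^+_I(x)}{x-\zeta}\;F_{I,\zeta}(y).
\end{equation}
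The denominators on the right are products of powers of $q$ and $t$ and of
differences between distinct vertices of a path. So every term is regular on
$\Omega$, including the line $\ga=0$. We shall show that every term has
non-negative coefficients in the basis $\pi_{km}$. This rests on two lemmas.

\begin{lemma}\label{newton}
Let $\eta_1<\eta_2<\cdots$ be real, and put $f_j(y)=\prod_{i\le j}(\eta_i-y)$.
Suppose that $y_i\ge\eta_i$ for $1\le i\le L$, and let $d\le L$ be maximal such
that $y_i=\eta_i$ for all $i\le d$. Then
$$
\prod_{i=1}^L(y_i-y)=\sum_{j=d}^La_jf_j(y)\qquad\mbox{with all }a_j>0 .
$$
\end{lemma}
{\it Proof.}\quad The first $d$ factors give $f_d$. Multiply by the others in
turn, using
$$
(y_i-y)f_j=f_{j+1}+(y_i-\eta_{j+1})f_j,\qquad d\le j<i .
$$
Here $y_i-\eta_{j+1}\ge0$ always, and the inequality is strict when $j=d$.
\hfill$\Box$
\vspace{2mm}

From now on take $\eta_i=z_{N+1-i,0}$, so that the factor of $\pi_{km}$
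involving $y$ is $f_{N-m-1}(y)$.

\begin{lemma}\label{roots}
On $\Omega$ we have $\rho_{I,\zeta}>0$, and $F_{I,\zeta}(y)$ is a positive
multiple of a product $\prod_i(y_i-y)$ with real $y_i\ge\eta_i$. The number of
factors, and the integer $d$ of Lemma \ref{newton}, are constant on $\Omega$.
\end{lemma}
{\it Proof.}\quad Let $\zeta=\sigma e_0$. By (\ref{AB}),
$$
\Res_{z=\zeta}A_I(z)=q^{-|\la/\ka_I|}(\zeta-z_+)(\zeta-e_0)
\prod_{e\ne e_0}\frac{\zeta-e}{\zeta-\sigma e}.
$$
The vertex $\zeta$ lies on no other free east step, so each ratio is positive.
As $e_0<\zeta<z_+$, the residue is negative and $\rho_{I,\zeta}>0$.

Consider any set of north steps of a path, in increasing order. The $i$th of
them starts at a lattice point with row index at most $N+1-i$. Its coordinate is
therefore at least $\eta_i$, with equality only if that point is $(N+1-i,0)$.
If $\zeta$ is of the second kind, $F_{I,\zeta}$ is the product of $n-y$ over the
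free north steps $n\ne\zeta$, and the claims follow.

Now let $\zeta$ be of the first kind. Let $n_1<\dots<n_L$ be the free north
steps, so that $L<N$, and put $\xi_1=z_-$ and $\xi_{i+1}=\tau n_i$. Then
$$
\xi_1\le n_1<\xi_2\le n_2<\dots\le n_L<\xi_{L+1},
$$
and $\xi_i\ge\eta_i$ because $\eta_1=z_-$ and $\eta_{i+1}=\tau\eta_i$. By
(\ref{F}),
\begin{equation}\label{pencil}
(\zeta-y)F_{I,\zeta}(y)=\prod_{i=1}^L(n_i-y)+C\prod_{i=1}^{L+1}(\xi_i-y),\qquad
\frac1C=(\zeta-z_-)\prod_{i=1}^L\frac{\zeta-\tau n_i}{\zeta-n_i}.
\end{equation}
Since $\zeta>z_-$ and $\zeta$ lies on no free north step, we have $C>0$.

If $\xi_i=n_i$, this number is a root of both products in (\ref{pencil}). After
these common factors are removed, the roots of the two products interlace
strictly. Their sum then changes sign on each remaining interval $(\xi_i,n_i)$,
and also on $(\xi_{L+1},\infty)$. This accounts for all $L+1$ roots of
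(\ref{pencil}). The $i$th smallest is at least $\xi_i$, with equality exactly
when $i\le L$ and $\xi_i=n_i$. One of the roots is $\zeta$, which differs from
every $\xi_i$. Deleting it, we get
$$
F_{I,\zeta}(y)=C\prod_{i=1}^L(y_i-y),\qquad y_1<\dots<y_L,\qquad
y_i\ge\xi_i\ge\eta_i .
$$
Finally, $y_i=\eta_i$ for all $i\le d$ if and only if $n_i=\eta_i$ for all
$i\le d$. This is a condition on lattice points and does not involve the
parameters. \hfill$\Box$
\vspace{2mm}

We can now prove the extension of Theorem \ref{schur}.

\begin{thm}\label{main}
Let $\nu$ be a hook, and let $\la,\mu$ be arbitrary partitions. Then
$c^\la_{\mu\nu}$ is regular on $\Omega$, and it is either identically zero or
strictly positive throughout $\Omega$. In particular, the structure constants
with a hook factor are non-negative for the interpolation Macdonald polynomials
when $q,t\in(0,1)$ or $q,t>1$, and for the shifted Jack polynomials when
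$\al>0$. They vanish exactly when those of the shifted Schur functions do.
\end{thm}
{\it Proof.}\quad Choose the rectangle to contain $\la$, $\mu$ and $\nu$. By
Proposition \ref{action} and Corollary \ref{hooks} we may assume that
$\mu\subseteq\la$ and that $\la/\mu$ contains no $2\times2$ square. Consider one
term on the right of (\ref{rule}). Its weight $w_I\rho_{I,\zeta}$ is positive. By
Lemmas \ref{newton} and \ref{roots}, each coefficient of $F_{I,\zeta}$ in the
basis $f_j(y)$ is either zero throughout $\Omega$ or positive throughout
$\Omega$.

The polynomial $G^+_I(x)/(x-\zeta)$ has positive leading coefficient, and its
roots are the endpoints of distinct east steps of a path. The $i$th largest of
these points has column index at most $M+1-i$. Its coordinate is therefore at
most $z_{0,M+1-i}$, with equality only if the point is $(0,M+1-i)$. Apply Lemma
\ref{newton} in the variable $-x$, with the nodes $-z_{0,M+1-i}$. This gives the
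same alternative for the coefficients of $G^+_I(x)/(x-\zeta)$ in the basis
$\prod_{j>k}(x-z_{0j})$.

Comparing coefficients of $\pi_{km}$ in (\ref{rule}) now expresses
$h_{km}\,c^\la_{\mu,(k,1^m)}$ as a finite sum of terms, each of which is zero
throughout $\Omega$ or positive throughout $\Omega$. Since $h_{km}>0$, the first
assertion follows. For the last, note that the point $\al=1$, $\ga=0$ lies in
$\Omega$. \hfill$\Box$
\vspace{2mm}

To illustrate (\ref{rule}), take $\ga=0$, $N=M=2$, $\mu=(1)$ and $\la=(2,1)$.
There are two ribbons. The set $I=\emptyset$ contributes nothing, while
$I=\{1\}$, $\{2\}$ and $\{1,2\}$ contribute
$$
\frac{\al+2}{\al+1}(2\al-y),\qquad
\frac{(\al+2)(-2-y)}{(\al+1)(2\al+1)},\qquad
\frac{(\al+2)(x-2\al+1)+\al(x-\al+2)}{\al+1} .
$$
The sum of these is
$$
2(x-2\al)+\frac{2(\al+2)}{2\al+1}(-2-y)+3(\al+2).
$$
Dividing the coefficients by $h_{11}=2$, $h_{20}=(\al+1)/\al$ and
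$h_{21}=(\al+2)/\al$ gives
$$
c^{(2,1)}_{(1),(1,1)}=1,\qquad
c^{(2,1)}_{(1),(2)}=\frac{2\al(\al+2)}{(\al+1)(2\al+1)},\qquad
c^{(2,1)}_{(1),(2,1)}=3\al .
$$
The first two agree with the Pieri formula, and the third is the value of
$P^*_{(1)}$ at $(2,1)$, as (\ref{van}) requires.

On the Jack line, Theorem \ref{main} and P\'olya's theorem on positive
polynomials show that $c^\la_{\mu\nu}$, for $\nu$ a hook, is a quotient of two
polynomials in $\al$ with non-negative integer coefficients. This is the form in
which the conjecture is made in \cite{CS}. The conjecture of \cite{AF} also
prescribes the denominator. That does not follow from (\ref{rule}), whose
individual terms have additional poles, outside $\Omega$, which cancel only in
the sum.

\begin{thebibliography}{99}

\bibitem{AF} P.~Alexandersson and V.~F\'eray, A positivity conjecture on the
structure constants of shifted Jack functions, arXiv:1912.05203.

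\bibitem{CS} H.~Chen and S.~Sahi, Interpolation polynomials, binomial
coefficients, and symmetric function inequalities, arXiv:2403.02490.

\bibitem{Ke1} S.~V.~Kerov, Generalized Hall--Littlewood symmetric functions and
orthogonal polynomials, {\it Adv. Soviet Math.} {\bf 9} (1992), 67--94.

\bibitem{Ke2} S.~V.~Kerov, Anisotropic Young diagrams and Jack symmetric
functions, {\it Funct. Anal. Appl.} {\bf 34} (2000), 41--51.

\bibitem{Kn} F.~Knop, Symmetric and non-symmetric quantum Capelli polynomials,
{\it Comment. Math. Helv.} {\bf 72} (1997), 84--100.

\bibitem{KT} A.~Knutson and T.~Tao, Puzzles and (equivariant) cohomology of
Grassmannians, {\it Duke Math. J.} {\bf 119} (2003), 221--260.

\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Mi} R.~Mickler, Congruences of shifted Jack Littlewood--Richardson
coefficients, arXiv:2606.17822.

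\bibitem{Mo} A.~I.~Molev, Littlewood--Richardson polynomials, {\it J. Algebra}
{\bf 321} (2009), 3450--3468.

\bibitem{NS} M.~Noumi and A.~Sano, An infinite family of higher-order difference
operators that commute with Ruijsenaars operators of type $A$,
{\it Lett. Math. Phys.} {\bf 111} (2021), 91.

\bibitem{Ok} A.~Okounkov, (Shifted) Macdonald polynomials: $q$-integral
representation and combinatorial formula, {\it Compositio Math.} {\bf 112}
(1998), 147--182.

\bibitem{OO} A.~Okounkov and G.~Olshanski, Shifted Jack polynomials, binomial
formula, and applications, {\it Math. Res. Lett.} {\bf 4} (1997), 69--78.

\bibitem{Ra} E.~M.~Rains, $BC_n$-symmetric polynomials, {\it Transform. Groups}
{\bf 10} (2005), 63--132.

\bibitem{Saf} N.~Safonkin, Remarks on Stanley's conjecture for Macdonald
polynomials, arXiv:2612.37640.

\bibitem{Sa} S.~Sahi, Interpolation, integrality, and a generalization of
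Macdonald's polynomials, {\it Int. Math. Res. Not.} (1996), 457--471.

\bibitem{St} R.~P.~Stanley, Some combinatorial properties of Jack symmetric
functions, {\it Adv. Math.} {\bf 77} (1989), 76--115.

\end{thebibliography}

\end{document}
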